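\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\OL}{\mathcal{O}_L}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fiso}{f_{\mathrm{iso}}}
\newcommand{\fdist}{f_{\mathrm{dist}}}
\DeclareMathOperator{\rd}{rd}
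\DeclareMathOperator{\re}{Re}

\title{Grids have robustly many repeated distances and isosceles triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee, Pohoata and Zhu constructed $n$-point planar sets in which every subset $A$ with $|A|\ge2$ determines some distance $\gtrsim |A|^2/n^{1-\delta}$ times, for an unspecified $\delta>0$. We prove that one can take $\delta=0.015$. In particular, all subsets of size $\gtrsim n^{0.4925}$ repeat a distance.

For their other application, to isosceles triangles, we obtain a much larger saving by a different method. We show that
\begin{enumerate}
\item every subset of the ordinary $\sqrt n\times\sqrt n$ grid with no isosceles triangle has size at most $n^{16/17+o(1)}$, and
\item there are $n$-point planar sets in which every subset with no isosceles triangle has size at most $n^{17/19+o(1)}$.
\end{enumerate}
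The previous bound in (1) was of the form $n^{1-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A\subset\R^2$, let
\[
\mu(A)=\max_{\lambda>0}\#\{(a,b)\in A\times A: |a-b|=\lambda\}.
\]
Erd\H{o}s \cite{Erd46} showed that the square grid $[\sqrt n]^2$ has $\mu\ge n^{1+c/\log\log n}$. Croot, Mao, Pohoata, Sheffer and Yip \cite{CMPSY} found a combinatorial large sieve which gives the same gain over pigeonhole in every subset of the grid. After the unit distance conjecture was disproved using number fields of high degree \cite{OpenAI,Remarks}, Lee, Pohoata and Zhu ran this sieve in such fields and obtained a polynomial gain.

\begin{theorem}[Lee-Pohoata-Zhu \cite{LPZ}]\label{thm:lpz}
For some $\delta>0$ and every $n$, there is a set $P$ of $n$ points in the plane such that $\mu(A)\gtrsim |A|^2/n^{1-\delta}$ whenever $A\subseteq P$ and $|A|\ge2$.
\end{theorem}

No value of $\delta$ is given in \cite{LPZ}. For the single set $A=P$, which is the unit distance problem, Sawin \cite{Sawin} obtained $\delta=0.014$ for infinitely many $n$, and values beyond $0.036$ have since been reported (see \cite{Emmerich}). Those results concern one fixed distance. They do not pass to subsets, because a fixed distance can always be avoided by a seventh of the points. Our first result is a bound of comparable strength for all subsets and all $n$.

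\begin{theorem}\label{thm:robust}
For every $n$, there is a set $P$ of $n$ points in the plane such that every $A\subseteq P$ with $|A|\ge2$ satisfies
\[
\mu(A)\gtrsim\frac{|A|^2}{n^{1-0.015}}.
\]
\end{theorem}

\subsection*{Applications}
Let $\fdist(n)$ be the largest $m$ such that any $n$ points in the plane include $m$ whose pairwise distances are distinct. Let $\fiso(n)$ be the largest $m$ such that any $n$ points include $m$ spanning no isosceles triangle, where three equally spaced collinear points count as isosceles. Both functions go back to Erd\H{o}s (see \cite{Erd80} and the references in \cite{LPZ}). The main consequences of Theorem~\ref{thm:lpz} are the bounds $\fdist(n)\lesssim n^{1/2-\delta/2}$ and $\fiso(n)\lesssim n^{1-\delta}$, and these are the best upper bounds of which we are aware. A set with distinct distances has $\mu=2$, so Theorem~\ref{thm:robust} gives
\[
\fdist(n)\lesssim n^{0.4925}.
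\]

For isosceles triangles, the saving obtainable from an inequality like Theorem~\ref{thm:lpz} is capped by the unit distance exponent. Such an inequality gives no power saving at all in the ordinary grid, where every distance occurs at most $n^{1+o(1)}$ times. Our second result is that the ordinary grid nevertheless has robustly many isosceles triangles.

\begin{theorem}\label{thm:grid}
Fix $\varepsilon>0$ and let $n$ be sufficiently large. Every $A\subseteq[\sqrt n]^2$ with $|A|\ge n^{16/17+\varepsilon}$ spans
\[
\gtrsim\frac{|A|^3}{n\log^2n}
\]
isosceles triangles.
\end{theorem}

Random subsets show that the count is optimal up to a factor $n^{o(1)}$. The size of the largest isosceles-free subset of the grid was asked for by Ellenberg; see Korsky \cite{Korsky} for the history and for a construction of size $\gtrsim\sqrt n$. The previous upper bound was $n\exp(-c\log n/\log\log n)$ \cite{CMPSY}. Passing to a random subset of the grid almost doubles the saving.

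\begin{theorem}\label{thm:iso}
We have $\fiso(n)\le n^{17/19+o(1)}$.
\end{theorem}

To deduce this from an inequality like Theorem~\ref{thm:lpz}, one would need sets with more than $n^{1.1}$ unit distances. The two constructions can also be combined in a single set.

\begin{corollary}\label{cor:both}
For all sufficiently large $n$, there is a set $P$ satisfying Theorem~\ref{thm:lpz} with $\delta=0.0005$ in which every subset of size at least $n^{0.95}$ contains an isosceles triangle.
\end{corollary}

We do not determine the true exponents. From below, one has $\fdist(n)\ge n^{1/3-o(1)}$ \cite{Char}, and random deletion together with the Pach-Tardos bound on isosceles triangles \cite{PT} gives $\fiso(n)\gtrsim n^{0.43}$. The natural targets $\fdist(n)=n^{1/3+o(1)}$ and $\fiso(n)=n^{1/2+o(1)}$ remain open.

\subsection*{Proof sketch}
Theorem~\ref{thm:robust} follows the sieve of \cite{CMPSY,LPZ}. As in Sawin's work \cite{Sawin}, we use the full ring of integers of a CM field, allow prime powers in the modulus, and only ask for residue degrees at most $2$. The advantage of letting many primes ramify was noticed in the optimizations of Sawin's bound described in \cite{Emmerich}. We also count the available distances almost exactly, using Selberg's majorant, so that the sieve loses only the square root of the discriminant.

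For Theorem~\ref{thm:grid}, we view the grid inside $\Z[i]$ and count triangles $a$, $a+zv$, $a+\bar zv$. Cauchy-Schwarz produces many solutions of $|a-b|=|a-c|$, but never more than the trivial ones with $b=c$. We therefore need a form of positivity which excludes the trivial solutions. To get it, we take $z=\omega\bar\omega'$, where $\omega,\omega'$ are large Gaussian primes. The two legs are then $(\omega/\bar\omega)x$ and $(\omega'/\bar\omega')x$, with $x=\bar\omega\bar\omega'v$. If $x$ were unrestricted, the average over $\omega,\omega'$ would be a square. Now the rotation $\omega/\bar\omega$ does not act on $\Z[i]$, but it does act on the major arcs of the dual torus. This gives a major arc model of the count which really is a sum of squares, up to a negligible diagonal, and which is large at every apex $a$. We prove that the true count is close to the model in $\ell^2$. On the minor arcs, this is done by moving the apex along the perpendicular bisector of the base, in the spirit of the finite field arguments of \cite{HLR}.

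Theorem~\ref{thm:iso} then follows by hypergraph containers and random sampling, a scheme introduced to discrete geometry by Balogh and Solymosi \cite{BS}.

\section{Algebraic Number Theory}\label{sec:fields}

Write $\rd(K)=|\Delta_K|^{1/[K:\Q]}$ for the root discriminant and $\Norm(\fa)$ for the norm of an ideal. Let $T$ be the set of the $57$ odd primes up to $271$, and put
\[
D=\prod_{q\in T}q^{1/2},\qquad\text{so that}\qquad \log D=126.87\ldots<127.
\]
Set $e_p=2$ for $p\in T$ and $e_p=1$ for all other primes. There are $550$ primes below $4000$ and $669$ below $5000$. Our fields come from the method of Hajir, Maire and Ramakrishna \cite{HMR}; compare \cite[Lemma~12]{Sawin}.

\begin{proposition}\label{prop:tower}
For every power of two $d\ge2^{56}$, there is a totally real Galois extension $K/\Q$ of degree $d$ such that, with $L=K(\sqrt{-3})$,
\begin{itemize}
\item $\rd(K)=\rd(L)=D$;
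\item every prime $p<5000$ has ramification index $e_p$ and residue degree at most $2$ in $K$;
\item every prime of $K$ above a prime $p<5000$ splits in $L$.
\end{itemize}
\end{proposition}

\begin{proof}
We use two standard results \cite[Chapters~7 and~11]{Koch}. The first is that the Galois group $G$ of the maximal pro-$2$ extension of $\Q$ unramified outside $T\cup\{\infty\}$ has a minimal presentation with $|T|$ generators and at most $|T|$ relations. The second is the Golod-Shafarevich theorem: a pro-$2$ group with a minimal presentation on $g\ge1$ generators and at most $g^2/4$ relations is infinite.

The Frattini quotient of $G$ corresponds to the field generated by the $\sqrt{\pm q}$ for $q\in T$, with signs chosen so that $\pm q\equiv1\pmod4$. Let $K_0$ be its real subfield, of degree $2^{56}$. It contains $\sqrt m$ for every positive $m\equiv1\pmod 4$ with prime factors in $T$, so every $q\in T$ ramifies in $K_0$.

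Form a quotient $G'$ of $G$ by killing a complex conjugation, the square of a generator of the (tame) inertia group at each $q\in T$, and the square of a Frobenius lift at each $p<5000$. Complex conjugation is outside the Frattini subgroup, so killing it removes a generator. The other elements lie in the Frattini subgroup. Thus $G'$ has $56$ generators and at most $57+57+669=783<56^2/4$ relations, and is infinite. A chain of open normal subgroups of $G'$, descending from its Frattini subgroup in steps of index $2$, gives totally real Galois fields $K\supseteq K_0$ of all the required degrees. They satisfy the second property. Both $K$ and $L$ are unramified at primes outside $T$ and have tame ramification index $2$ at each $q\in T$, which gives the first.

For the third property, note that $L=K(\sqrt{-m})$ for every positive $m\equiv3\pmod4$ with prime factors in $T$. It suffices to find such an $m$ for which $-m$ is a square in $\Q_p$. For $p\le67$, take $m=4p-1$. For $67<p<5000$, let $j$ be the largest odd integer below $4p/81$ and take $m=j(4p-81j)$. Both factors are odd, positive and less than $271$. Moreover $-m\equiv(9j)^2\pmod{4p}$ and $p\nmid 9j$, as required.
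\end{proof}

For such a field $K$, let $B^+(X)$ be the set of elements of $\OK$ whose $d$ real embeddings all lie in $[0,X]$.

\begin{lemma}\label{lem:box}
For every $X>0$ and every nonzero ideal $\fa\subseteq\OK$,
\[
|\fa\cap B^+(X)|\le\frac{\bigl(X+D\,\Norm(\fa)^{1/d}\bigr)^d}{\Norm(\fa)D^{d/2}}.
\]
\end{lemma}

\begin{proof}
Put $Y=D\,\Norm(\fa)^{1/d}$. The Minkowski embedding of $\fa$ is a lattice in $\R^d$ of covolume $\Norm(\fa)D^{d/2}$. Its dual lattice is the embedding of a fractional ideal of norm $Y^{-d}$, so every nonzero dual vector has a coordinate of absolute value at least $1/Y$. Selberg's majorant \cite{Vaaler} is a continuous function $\psi\ge1_{[0,X]}$, with $\psi(x)=O(x^{-2})$ and $\int\psi=X+Y$, whose Fourier transform vanishes outside $(-1/Y,1/Y)$. Apply Poisson summation to $\psi(x_1)\cdots\psi(x_d)$. Only the zero dual vector contributes.
\end{proof}

\section{Proof of Theorem~\ref{thm:robust}}\label{sec:sieve}

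Let $\fq=\prod\fp^{k_\fp}$ be an ideal of $\OK$ whose prime factors lie above primes $p<5000$. We measure its cost and its gain by
\[
h(\fq)=\frac1d\log\Norm(\fq),\qquad
g(\fq)=\frac1d\sum_{\fp\mid\fq}\log\left((k_\fp+1)\Bigl(1-\frac1{\Norm(\fp)}\Bigr)\right)-\log\frac{2\sqrt D}3 .
\]
We allow several translates in the next lemma for the sake of Corollary~\ref{cor:both}.

\begin{lemma}\label{lem:sieve}
Suppose that $n\ge100^d\,\Norm(\fq)^2$. There is an $n$-point set $P\subset\R^2$ such that, if $A$ is contained in a union of $M$ disjoint translates of $P$ and $|A|\ge2M\,\Norm(\fq)$, then
\[
\mu(A)\ge\frac{|A|^2}{2Mn}\,e^{dg(\fq)}.
\]
\end{lemma}

\begin{proof}
Put $X=2Dn^{1/d}/\pi$. The ring $\OL$ embeds in $\CC^d$ as a lattice of covolume $(D/2)^d$, and a polydisc of radius $\sqrt X/2$ has volume $n(D/2)^d$. So some translate of the polydisc contains $n$ elements of $\OL$. Let $P$ be their image under one embedding $L\hookrightarrow\CC$. If $x$ is a difference of two of these elements, then $x\bar x\in B^+(X)$, and $x\bar x$ determines the corresponding distance.

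Each $\fp\mid\fq$ splits as $\fP\bar\fP$ in $L$. Consider the $\prod(k_\fp+1)$ ideals
\[
\fA=\prod_{\fp\mid\fq}\fP^{j_\fp}\bar\fP^{k_\fp-j_\fp},\qquad 0\le j_\fp\le k_\fp,
\]
all of norm $\Norm(\fq)$. For each $\fA$, partition $A$ according to the translate of $P$ and the residue class modulo $\fA$. By Cauchy-Schwarz, the number of ordered pairs of distinct points in a common part is at least
\[
\frac{|A|^2}{M\,\Norm(\fq)}-|A|\ge\frac{|A|^2}{2M\,\Norm(\fq)}.
\]

A nonzero $x\in\OL$ lies in $\fA$ exactly when $k_\fp-v_{\bar\fP}(x)\le j_\fp\le v_\fP(x)$ for all $\fp\mid\fq$. This forces $\fq\mid x\bar x$ and leaves at most $1+\min(k_\fp,v_\fp(x\bar x)-k_\fp)$ choices of $j_\fp$. Hence the number of $\fA$ containing $x$ is at most the number of ideals $\fb\mid\fq$ with $x\bar x\in\fq\fb$. Each value of $x\bar x$ comes from at most $\mu(A)$ pairs, so
\[
\frac{|A|^2}{2M\,\Norm(\fq)}\prod_{\fp\mid\fq}(k_\fp+1)\le\mu(A)\sum_{\fb\mid\fq}|\fq\fb\cap B^+(X)|.
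\]
Since $\Norm(\fq\fb)\le n/100^d$ and $2/\pi+1/100<2/3$, Lemma~\ref{lem:box} bounds each summand by $(2\sqrt D/3)^dn/\Norm(\fq\fb)$. Finally, $\sum_{\fb\mid\fq}1/\Norm(\fb)\le\prod_{\fp\mid\fq}(1-1/\Norm(\fp))^{-1}$.
\end{proof}

The available degrees are powers of two, so we need good moduli throughout a dyadic range of costs.

\begin{lemma}\label{lem:moduli}
For every $y\in[4010,8020]$, there is an ideal $\fq$ as above with $h(\fq)\le y$ and $g(\fq)\ge0.0305\,y$.
\end{lemma}

\begin{proof}
First suppose that $k_\fp=k_p$ depends only on the prime $p$ below $\fp$, with $k_2\ge2$. There are $d/(e_pf)$ primes above $p$, where $f\in\{1,2\}$ is the residue degree. If $k_p\ge1$, then $k_p+1\ge(p+1)/(p-1)$, and so
\[
\frac1f\log\bigl((k_p+1)(1-p^{-f})\bigr)\ge\frac12\log\bigl((k_p+1)(1-p^{-2})\bigr).
\]
As $\prod_p(1-p^{-2})^{1/2}>2/3$ and $\log D<127$, we get
\[
h(\fq)=\sum_p\frac{k_p\log p}{e_p},\qquad g(\fq)\ge\sum_p\frac{\log(k_p+1)}{2e_p}-63.5.
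\]
Take $k_2=15$ and $k_p=2$ for $p\in T$. Take $k_p=k$ for the $492$ primes in $(271,4000)$, and $k_p=k'$ for the $119$ primes in $(4000,5000)$. Then
\[
g(\fq)\ge2\log2+\tfrac{57}4\log3+246\log(k+1)+\tfrac{119}2\log(k'+1)-63.5.
\]
Using $\sum_{p\le x}\log p<x$ for $x\le10^8$ \cite[Theorem~18]{RS}, we obtain three moduli:
\[
\begin{array}{c|ccc}
(k,k')&(1,0)&(1,1)&(2,1)\\\hline
h(\fq)\le&4010&5010&8760\\
g(\fq)\ge&124&165&265
\end{array}
\]

The number of primes above each $p<5000$ is divisible by $2^{54}$. So for any multiple $\theta\in[0,1]$ of $2^{-54}$, we may use one column on a proportion $\theta$ of the primes above each $p$ and the next column on the rest. Both $h$ and $g$ are affine in $\theta$. Thus we can achieve $h(\fq)\le y$ and $g(\fq)\ge\ell(y)-0.01$, where $\ell$ is the piecewise linear function through $(4010,124)$, $(5010,165)$ and $(8760,265)$. We have $\ell(8020)>245.2$. The inequality $\ell(y)-0.01\ge0.0305y$ therefore holds at $y=4010$, $5010$ and $8020$, and hence in between.
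\end{proof}

Fix $0<\kappa\le0.4925$. For large $n$, choose the power of two $d$ for which $y=\kappa(\log n)/d$ lies in $[4010,8020)$, and take $\fq$ from Lemma~\ref{lem:moduli}. Then $\Norm(\fq)\le n^\kappa$ and $n/\Norm(\fq)^2\ge n^{0.015}\ge100^d$. By Lemma~\ref{lem:sieve}, there is an $n$-point set $P$ such that subsets $A$ of $M$ disjoint translates of $P$ satisfy
\begin{equation}\label{eq:translates}
\mu(A)\ge\frac{|A|^2}{2Mn}\,n^{0.0305\kappa}\qquad\text{whenever }|A|\ge2Mn^\kappa.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
We may assume that $n$ is large. Take $M=1$ and $\kappa=0.4925$, so that $0.0305\kappa>0.015$. Then \eqref{eq:translates} covers all $A$ with $|A|\ge2n^{0.4925}$. For smaller $A$, we have $|A|^2/n^{0.985}<4\le2\mu(A)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:grid}}\label{sec:grid}

Regard $[N]^2$ as a subset of $\Z[i]$, with $N$ large, and set
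\[
S=N^{7/17},\qquad H=N^{10/17}.
\]
Thus $SH=N$, $S=o(H)$ and $H\le S^2$. We write $X\lessapprox Y$ for $X\le N^{o(1)}Y$.

Let $\Pi$ be the set of Gaussian primes $\omega$ with $3S/4<|\omega|^2\le S$ and $0<\arg\omega<\pi/4$. There is exactly one for each rational prime $p\equiv1\pmod4$ in $(3S/4,S]$, so $|\Pi|\asymp S/\log S$. Put
\[
Z=\{\omega\bar\omega':\omega,\omega'\in\Pi,\ \omega\ne\omega'\}.
\]
By unique factorization these products are distinct, so $|Z|\asymp S^2/\log^2S$. Every $z=t+is\in Z$ satisfies
\[
|z|\le S,\qquad S/2<t\le S,\qquad s\ne0,\qquad\gcd(s,t)=1.
\]
Let $\mathcal H$ be the $3$-uniform hypergraph on $[N]^2$ whose edges are the sets $\{a,a+zv,a+\bar zv\}$ with $z\in Z$ and $v\in\Z[i]\setminus\{0\}$. Its edges are isosceles triangles, so Theorem~\ref{thm:grid} is a consequence of the following statement.

\begin{proposition}\label{prop:count}
Fix $\varepsilon>0$ and let $N$ be sufficiently large. Every $A\subseteq[N]^2$ with $|A|\ge N^{32/17+\varepsilon}$ contains $\gtrsim|A|^3/(N\log N)^2$ edges of $\mathcal H$.
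\end{proposition}

For the rest of this section, fix such a set $A$, and write $f=1_A$ and $|A|=\alpha N^2$. Let $\TT=\CC/\Z[i]$, let $\|\xi\|$ be the distance from $\xi$ to $\Z[i]$, and put $e(\xi)=\exp(2\pi i\re\xi)$. We normalize Fourier transforms on $\Z[i]$ so that $f(x)=\int_\TT\hat f(\xi)e(\xi x)\,d\xi$.

\subsection*{Two Diophantine lemmas}

\begin{lemma}\label{lem:structure}
There is an absolute constant $C$ with the following property. Let $k\in\{1,2\}$, $X\ge1$ and $0<\gamma<1/2$, and let $\phi\colon\Z^k\to\TT$ be a homomorphism. Suppose that
\[
E=\{z\in\Z^k:|z|\le X,\ \|\phi(z)\|\le\gamma\}
\]
spans $\R^k$ and that $|E|\ge C\gamma X^k$. Then there are a real-linear map $B\colon\R^k\to\CC$ and a positive integer $q$ such that $\phi(z)=Bz$ in $\TT$ for $z\in E\cup q\Z^k$, $|Bz|\le\gamma$ for $z\in E$, and
\[
q\max\bigl(1,X\|B\|_{\mathrm{op}}/\gamma\bigr)\le CX^k/|E|.
\]
\end{lemma}

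\begin{proof}
The elements of $E$ correspond to the points of the lattice $\Lambda=\{(z,y)\in\Z^k\times\CC:y=\phi(z)\text{ in }\TT\}$ in the convex body $\mathcal K=\{|z|\le X,\ |y|\le\gamma\}$. Let $V$ be the real span of these points. Because they span $V$, a standard estimate \cite[Lemma~3.26]{TV} gives
\[
|E|\lesssim\operatorname{vol}(\mathcal K\cap V)/\operatorname{covol}(\Lambda\cap V).
\]
The projection $V\to\R^k$ is onto. Let $V_0$ be its kernel and $r=\dim V_0$. Normalize volume on $V$ by integrating Lebesgue measure on the fibres over $\R^k$. The image $\Gamma$ of $\Lambda\cap V$ has some finite index $q$ in $\Z^k$, and $\Lambda\cap V_0$ is a rank $r$ subgroup of $\Z[i]$. Hence the covolume is at least $q$, while the volume is $\lesssim X^k\gamma^r$. For large $C$, this forces $r=0$.

So $V$ is the graph of a linear map $B$, which agrees with $\phi$ on $\Gamma\supseteq E\cup q\Z^k$. The volume is now that of $\{|z|\le X,\ |Bz|\le\gamma\}$, which is $\lesssim X^k/\max(1,X\|B\|_{\mathrm{op}}/\gamma)$.
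\end{proof}

\begin{lemma}\label{lem:rationals}
Let $y\in\TT$, $X\ge1$ and $0<\gamma<1/2$. There are $\lesssim1+\gamma X$ torsion points $\rho\in\TT$ whose order $q$ satisfies $q\le X$ and $\|y-\rho\|\le\gamma/q$.
\end{lemma}

\begin{proof}
Take $k=1$ and $\phi(z)=zy$ above, and write $\rho=y-\beta$ with $|\beta|\le\gamma/q$. Then $q\in E$, and $q\beta$ is the unique lift of $qy$ of modulus at most $\gamma$. So $q$ determines $\rho$, and there are at most $|E|$ such points. If $|E|\ge C\gamma X$, then Lemma~\ref{lem:structure} gives $q\beta=B(q)$, so every such $\rho$ equals $y-B(1)$.
\end{proof}

\subsection*{The count and its model}
Fix a radial Schwartz function $W\ge0$ on $\CC$ with $\int W=1$, positive on $\{|x|\le2\}$, whose Fourier transform is nonnegative and supported in the disc of radius $1/5$. For example, take a multiple of the square of the Fourier transform of a nonnegative radial bump function supported in the disc of radius $1/10$. We regard $\widehat W$ as a function of the radius; it takes values in $[0,1]$. For $z\in Z\cup\{1\}$, put $w_z(v)=|z|^2N^{-2}W(zv/N)$. By Poisson summation,
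\begin{equation}\label{eq:poisson}
\sum_{v\in\Z[i]}w_z(v)e(yv)=\widehat W\bigl(N\|y\|/|z|\bigr).
\end{equation}
In particular $\sum_vw_z(v)=1$, and the sum \eqref{eq:poisson} vanishes unless $\|y\|\le1/(5H)$.

We count triangles with apex $a\in\Z[i]$ by
\[
F(a)=\E_{z\in Z}\sum_vw_z(v)f(a+zv)f(a+\bar zv).
\]
By \eqref{eq:poisson},
\begin{equation}\label{eq:multiplier}
F(a)=\iint\hat f(\xi)\hat f(\eta)\,m(\xi,\eta)\,e((\xi+\eta)a)\,d\xi\,d\eta,\qquad
m(\xi,\eta)=\E_{z\in Z}\widehat W\left(\frac{N\|z\xi+\bar z\eta\|}{|z|}\right).
\end{equation}

A \emph{major arc} is a closed disc of radius $1/(qH)$ centred at a torsion point of $\TT$ of order $q\le S/2$. Distinct torsion points of orders $q,q'$ are at distance at least $1/(qq')$, so the major arcs are disjoint. Let $\fM$ be their union and $\fm=\TT\setminus\fM$. Then
\begin{equation}\label{eq:minor}
\|q\zeta\|>1/H\qquad\text{for all }\zeta\in\fm\text{ and }1\le q\le S/2.
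\end{equation}
Every $\xi\in\fM$ has a unique decomposition $\xi=\rho+\beta$, where $\rho$ is the centre of its arc and $|\beta|\le1/H$.

If $q,q'\le S/2$ and $\omega\in\Pi$, then $qq'$ is coprime to $|\omega|^2$. Thus $\omega$ and $\bar\omega$ act as automorphisms of the $qq'$-torsion subgroup of $\TT$. We may therefore define
\[
\Phi_\omega(\rho+\beta)=\omega\bar\omega^{-1}\rho+(\omega/\bar\omega)\beta .
\]
This is a measure-preserving bijection of $\fM$ which permutes the arcs and commutes with negation. Set
\[
m_0(\xi,\eta)=\E_{\omega\ne\omega'}\widehat W\bigl(N\|\Phi_\omega\xi+\Phi_{\omega'}\eta\|\bigr)\qquad\text{for }\xi,\eta\in\fM,
\]
and $m_0=0$ elsewhere. Define the model $F_0$ by \eqref{eq:multiplier} with $m_0$ in place of $m$.

\begin{lemma}\label{lem:positive}
We have $F_0(a)\gtrsim\alpha^2$ for every $a\in[N]^2$.
\end{lemma}

\begin{proof}
Fix $a$, and for $x\in\Z[i]$ put $g_\omega(x)=\int_\fM\hat f(\xi)e(\xi a+x\,\Phi_\omega\xi)\,d\xi$. This function is real-valued, and $\|g_\omega\|_2^2\le|A|$ by Parseval. Hence $\sum_xw_1(x)g_\omega(x)^2\lesssim\alpha$. By \eqref{eq:poisson},
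\[
F_0(a)=\E_{\omega\ne\omega'}\sum_xw_1(x)g_\omega(x)g_{\omega'}(x)
\ge\sum_xw_1(x)\bigl(\E_\omega g_\omega(x)\bigr)^2-O(\alpha/|\Pi|).
\]
The function $\widehat W(N\|\xi\|)$ is supported in the arc centred at $0$, where $\Phi_\omega$ is a rotation. Therefore, for every $\omega$,
\[
\sum_xw_1(x)g_\omega(x)=\int_\TT\hat f(\xi)e(\xi a)\widehat W(N\|\xi\|)\,d\xi=\sum_xw_1(x)f(a+x)\gtrsim\alpha.
\]
The lemma follows by Cauchy-Schwarz, since $\alpha|\Pi|\to\infty$.
\end{proof}

The model keeps precisely those terms of $m$ in which the torsion parts cancel. That is, for $\xi=\rho+\beta$ and $\eta=\rho'+\beta'$ in $\fM$,
\begin{equation}\label{eq:exact}
m_0(\xi,\eta)=\E_{z\in Z}\,1_{z\rho+\bar z\rho'=0}\;\widehat W\left(\frac{N\|z\xi+\bar z\eta\|}{|z|}\right).
\end{equation}
To see this, let $z=\omega\bar\omega'$ and let $q,q'$ be the orders of $\rho,\rho'$. Multiplying by $\bar\omega\bar\omega'$ shows that $\omega\bar\omega^{-1}\rho+\omega'\bar\omega'^{-1}\rho'$ vanishes if and only if $z\rho+\bar z\rho'$ does. If they vanish, then
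\[
\|\Phi_\omega\xi+\Phi_{\omega'}\eta\|=|z\beta+\bar z\beta'|/|z|=\|z\xi+\bar z\eta\|/|z|.
\]
If not, then $\|\Phi_\omega\xi+\Phi_{\omega'}\eta\|\ge(1-S/H)/(qq')>1/N$, and the term is zero. In particular, $0\le m_0\le m$.

\subsection*{Comparison with the model}
We will use the following bound twice. If $F_\nu$ is defined by \eqref{eq:multiplier} with a bounded multiplier $\nu$, then $\widehat{F_\nu}(\zeta)=\int\hat f(\xi)\hat f(\zeta-\xi)\nu(\xi,\zeta-\xi)\,d\xi$. By Cauchy-Schwarz and Parseval, for measurable $\Omega\subseteq\TT$,
\begin{equation}\label{eq:schur}
\int_\Omega|\widehat{F_\nu}|^2\le|A|^2\sup_\xi\int_\Omega|\nu(\xi,\zeta-\xi)|^2\,d\zeta .
\end{equation}
Note also that for $z=t+is$ and $\eta=\zeta-\xi$, we have $z\xi+\bar z\eta=\bar z\zeta+2is\xi$.

\begin{lemma}\label{lem:minor}
We have $\displaystyle\int_\fm\bigl(|\widehat F|^2+|\widehat{F_0}|^2\bigr)\lessapprox\alpha^{3/2}N^2/S$.
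\end{lemma}

\begin{proof}
We start with $F_0$. Let $\zeta\in\fm$. By \eqref{eq:minor}, for each $s$ there is at most one $z=t+is\in Z$ with $\|\bar z\zeta+2is\xi\|\le1/(5H)$. Hence $m_0(\xi,\zeta-\xi)\le m(\xi,\zeta-\xi)\lessapprox1/S$. Also $\int m_0(\xi,\eta)\,d\eta\lesssim N^{-2}$, because $\Phi_{\omega'}$ preserves measure. Now \eqref{eq:schur} gives $\int_\fm|\widehat{F_0}|^2\lessapprox\alpha^2N^2/S$.

For $F$, it suffices by duality to bound $|\sum_ah(a)F(a)|^2$ when $\|h\|_2=1$ and $\hat h$ vanishes outside $\fm$. Writing $x=a+tv$ for the midpoint of the base, we have
\begin{equation}\label{eq:bisector}
\sum_ah(a)F(a)=\frac1{|Z|}\sum_{0<|s|\le S}\sum_{v,x}f(x+isv)f(x-isv)L_{s,v}(x),
\end{equation}
where $L_{s,v}(x)=\sum_{t:\,t+is\in Z}w_{t+is}(v)h(x-tv)$. By Parseval,
\[
\sum_v\|L_{s,v}\|_2^2=\int_\fm|\hat h(\zeta)|^2\sum_{t,t'}\sum_vw_{t+is}(v)w_{t'+is}(v)\,e((t'-t)\zeta v)\,d\zeta.
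\]
As a function on $\CC$, the product $w_{t+is}w_{t'+is}$ has Fourier support in the disc of radius $2/(5H)$. By Poisson summation and \eqref{eq:minor}, the sum over $v$ vanishes for $t\ne t'$. Thus
\begin{equation}\label{eq:lines}
\sum_{s,v}\|L_{s,v}\|_2^2=\sum_{z\in Z}\sum_vw_z(v)^2\lesssim|Z|/H^2.
\end{equation}

Let $H'=N^{\theta}H$ for an arbitrarily small fixed $\theta>0$. The terms of \eqref{eq:bisector} with $|v|>H'$ contribute $O_\theta(N^{-10})$, by the decay of $W$. Let $J$ be the number of triples $(s,v,x)$ with $0<|s|\le S$, $|v|\le H'$ and $x\pm isv\in A$. Cauchy-Schwarz in the point $x+isv$ gives
\[
J^2\le|A|\sum_{c,c'\in A}\#\{(s,v,s',v'):2i(sv-s'v')=c'-c\},
\]
with the variables in the same ranges. Write $s=gs_1$ and $s'=gs_1'$, where $g=\gcd(s,s')$. For fixed $s,s'$, the solutions $(v,v')$ lie in one coset of $(s_1',s_1)\Z[i]$, so there are $\lesssim H'^2/\max(|s_1|,|s_1'|)^2$ of them. The sum of this over $s_1,s_1'$ is $\lesssim H'^2\log S$. Since $g$ divides $c'-c$, it has $N^{o(1)}$ possible values if $c\ne c'$, and at most $S\le|A|$ otherwise. Hence $J\lessapprox|A|^{3/2}H'$.

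Applying Cauchy-Schwarz to \eqref{eq:bisector} and using \eqref{eq:lines}, we conclude that
\[
\Bigl|\sum_ah(a)F(a)\Bigr|^2\lessapprox\frac{|A|^{3/2}H'}{|Z|H^2}\lessapprox N^\theta\,\frac{\alpha^{3/2}N^2}{S}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:major}
We have $\displaystyle\int_\fM|\widehat F-\widehat{F_0}|^2\lessapprox\alpha^2N^2\left(\frac1S+\frac{S^2}{H^2}\right)$.
\end{lemma}

\begin{proof}
Fix $\xi$, and regard $m$ and $m_0$ as functions of $\zeta\in\fM$ by setting $\eta=\zeta-\xi$. By \eqref{eq:schur}, it is enough to show that
\begin{equation}\label{eq:goal}
\int_\fM(m-m_0)^2\,d\zeta\lessapprox\frac1{N^2}\left(\frac1S+\frac{S^2}{H^2}\right).
\end{equation}
Let
\[
E_\zeta=\{z\in\Z[i]:|z|\le S,\ \|z\xi+\bar z\eta\|\le1/H\},
\]
so that $0\le m-m_0\le m\le|E_\zeta\cap Z|/|Z|$. For fixed $z\in Z$, the condition $z\in E_\zeta$ reads $\|\bar z\zeta+2is\xi\|\le1/H$. Since $S=o(H)$, it confines $\zeta$ to a disc of radius $O(1/N)$ within each arc. Consequently, for measurable $\Omega\subseteq\fM$,
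\begin{equation}\label{eq:arcs}
\int_\Omega(m-m_0)^2\,d\zeta\lesssim\frac{\sup_\Omega m}{N^2}\,\max_{z\in Z}\#\{\text{arcs containing some }\zeta\in\Omega\text{ with }z\in E_\zeta\}.
\end{equation}
Put $R=R(\zeta)=CS^2/|E_\zeta|$, with $C$ as in Lemma~\ref{lem:structure}. We split $\fM$ into three parts.

\smallskip
\emph{Case 1: $E_\zeta$ lies on a line through $0$, or $R>H/2$.} Such a line contains at most two primitive vectors, and $H\le S^2$. So $m\lessapprox1/H$ in either situation. Suppose that $z\in E_\zeta\cap Z$ and that the arc of $\zeta$ has centre $\sigma$ of order $q$. Then $\bar z\sigma$ also has order $q$, and
\[
\|\bar z\sigma+2is\xi\|\le\frac1H+\frac S{qH}\le\frac{2S}{qH}.
\]
Multiplication by $\bar z$ permutes the centres, so Lemma~\ref{lem:rationals} leaves $\lesssim1+S^2/H\lesssim S^2/H$ possible arcs. By \eqref{eq:arcs}, this case contributes $\lessapprox N^{-2}S^2/H^2$.

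\smallskip
Outside Case 1, Lemma~\ref{lem:structure} applies to $\phi(z)=z\xi+\bar z\eta$ with $X=S$ and $\gamma=1/H$. Write the resulting map as $Bz=z\beta+\bar z\beta'$, so that $\|B\|_{\mathrm{op}}=|\beta|+|\beta'|$. Put $\rho=\xi-\beta$ and $\rho'=\eta-\beta'$. Then
\begin{equation}\label{eq:approx}
q\le R,\qquad|\beta|+|\beta'|\le\frac R{qN},\qquad z\rho+\bar z\rho'=0\quad\text{for all }z\in E_\zeta\cup q\Z[i].
\end{equation}
Taking $z=q$ and $z=iq$ shows that $q(\rho\pm\rho')=0$, and hence $2q\rho=2q\rho'=0$.

\smallskip
\emph{Case 2: $R\le S/4$.} Here $2q\le S/2$ and $|\beta|,|\beta'|\le1/(2qH)$. So $\xi$ and $\eta$ lie in the major arcs with centres $\rho$ and $\rho'$. Every $z$ contributing to $m$ lies in $E_\zeta$, so \eqref{eq:exact} and \eqref{eq:approx} give $m=m_0$.

\smallskip
\emph{Case 3: $S/4<R\le H/2$.} Let the arc of $\zeta$ have centre $\sigma$ of order $q_1\le S/2$. Then
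\[
\|\sigma-(\rho+\rho')\|\le\frac1{q_1H}+\frac R{qN}=\frac1{qq_1}\left(\frac qH+\frac{Rq_1}N\right)\le\frac3{4qq_1}.
\]
Since $\sigma-(\rho+\rho')$ is killed by $qq_1$, it is zero. For $z\in E_\zeta\cap Z$, the relation in \eqref{eq:approx} now reads $\bar z\sigma=-2is\rho$. Thus $z$ and $\rho$ determine the arc.

Restrict to a dyadic range $R_0/2<R\le R_0$, on which $m\lessapprox1/R_0$. The point $\rho$ has some order $q_0\le2q\le2R_0$, and $\|\xi-\rho\|\le2R_0/(q_0N)$. As $\xi$ is fixed, Lemma~\ref{lem:rationals} leaves $\lesssim1+R_0^2/N$ choices of $\rho$. By \eqref{eq:arcs}, this range contributes
\[
\lessapprox\frac1{N^2}\left(\frac1{R_0}+\frac{R_0}N\right)\lesssim\frac1{N^2S}.
\]
Summing over the $O(\log N)$ ranges completes the proof of \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Since $\alpha\ge N^{-2/17+\varepsilon}$, we have $1/S\le\alpha^{7/2}N^{-3\varepsilon}$ and $S^2/H^2\le\alpha^3N^{-3\varepsilon}$. Lemmas~\ref{lem:minor} and~\ref{lem:major} therefore give $\|F-F_0\|_2^2\lessapprox\alpha^5N^{2-3\varepsilon}$. By Lemma~\ref{lem:positive},
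\[
\sum_{a\in A}F(a)\ge\sum_{a\in A}F_0(a)-|A|^{1/2}\|F-F_0\|_2\gtrsim\alpha^3N^2.
\]
The terms with $v=0$ contribute $O(\alpha N^2/H^2)$, which is negligible. Every other triple $(a,z,v)$ has weight $\lesssim1/(|Z|H^2)\lesssim(\log N)^2/N^2$. Each edge arises from at most six such triples, because the ratio $z/\bar z$ determines $z\in Z$. Hence $A$ contains $\gtrsim\alpha^3N^4/(\log N)^2$ edges.
\end{proof}

\section{Proofs of Theorem~\ref{thm:iso} and Corollary~\ref{cor:both}}\label{sec:containers}

The container method is due to Balogh, Morris and Samotij \cite{BMS} and to Saxton and Thomason \cite{ST}. We use the following case of \cite[Corollary~3.6]{ST}.

\begin{proposition}\label{prop:containers}
There is an absolute constant $c>0$ with the following property. Consider a $3$-uniform hypergraph with $u$ vertices and average degree $d>0$, in which every pair of vertices lies in at most $\Delta$ edges. Suppose that $0<\tau<c$ and
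\[
\frac\Delta{d\tau}+\frac1{d\tau^2}\le c.
\]
Then there are at most $\exp(c^{-1}u\tau\log(1/\tau))$ vertex sets, each spanning at most a third of the edges, such that every independent set is contained in one of them.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Fix a small $\varepsilon>0$, put $N=\lceil n^{17/19}\rceil$, and let $\mathcal H$ be the hypergraph of Section~\ref{sec:grid}. If a given pair is a leg of an edge, then $zv$ or $\bar zv$ is known up to sign, which leaves $N^{o(1)}$ edges by the divisor bound. If it is the base, then $sv$ is known up to sign, which leaves $N^{o(1)}$ choices of $(s,v)$ and at most $S$ choices of $t$. So we may take $\Delta\lessapprox N^{7/17}$.

Let $U\subseteq[N]^2$ have size at least $u_0=N^{32/17+\varepsilon}$. By Proposition~\ref{prop:count}, the induced hypergraph $\mathcal H[U]$ has average degree $d\ge|U|^2N^{-2-o(1)}$. With $\tau=N^{1+\varepsilon}/|U|$, we get
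\[
\frac\Delta{d\tau}\lessapprox\frac{N^{24/17}}{|U|}\le N^{-8/17},\qquad\frac1{d\tau^2}\lessapprox N^{-2\varepsilon}.
\]
Proposition~\ref{prop:containers} thus covers the independent subsets of $U$ by $\exp(O(N^{1+\varepsilon}\log N))$ sets, each with at most a third as many edges as $U$. Start from $U=[N]^2$ and repeat this on every set of size at least $u_0$. The process ends after $O(\log N)$ rounds. We obtain a family $\mathcal C$ of $\exp(O(N^{1+\varepsilon}\log^2N))$ sets, each of size less than $u_0$, such that every isosceles-free subset of $[N]^2$ lies in one of them.

Form $P$ by keeping each point of $[N]^2$ independently with probability $N^{1+2\varepsilon}/u_0$. By Chernoff's inequality, a given member of $\mathcal C$ contains more than $7N^{1+2\varepsilon}$ points of $P$ with probability at most $\exp(-N^{1+2\varepsilon})$. So with probability tending to $1$ this happens for no member of $\mathcal C$, and also $|P|\ge\frac12N^{19/17+\varepsilon}\ge n$. Any $n$ points of $P$ then show that $\fiso(n)\le7N^{1+2\varepsilon}$. Since $\varepsilon$ was arbitrary, the theorem follows.
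\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
Let $P_1$ be a set of $\lceil n^{0.52}\rceil$ points satisfying \eqref{eq:translates} with $\kappa=1/27$. Let $P_2$ be a set of $M=\lceil n^{0.48}\rceil$ points given by Theorem~\ref{thm:iso}, dilated so that the translates $x+P_1$ with $x\in P_2$ are disjoint. Let $P$ consist of any $n$ points of $P_1+P_2$.

As $P$ is covered by $|P_1|$ translates of $P_2$, its isosceles-free subsets have size at most $n^{0.52+0.48\cdot17/19+o(1)}<n^{0.95}$. Next, $0.019<0.52/27<0.0195$. So for $A\subseteq P$ with $|A|\ge n^{0.4995}$, the bound \eqref{eq:translates} gives
\[
\mu(A)\gtrsim\frac{|A|^2}{n}\,n^{0.0305\cdot0.019}\ge\frac{|A|^2}{n^{0.9995}}.
\]
For smaller $A$, the right-hand side is less than $1$.
\end{proof}

\end{document}
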